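# Effective Sample Size Enlargement via Complete Monotonicity: Estimating the $L_1$ Distance Beyond Discrete Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several functionals of discrete distributions can be estimated from $n$ samples as accurately as the plug-in rule estimates them from $n\ln n$ samples. We derive this phenomenon from one structural fact, valid on every sample space. Consider any mixture of convex functions of linear statistics. If the observations receive uniform Dirichlet weights, then for every distribution the bias of the plug-in rule is a completely monotone function of the sample size. A fixed linear combination of $2k-1$ such plug-in values therefore has bias at most $48$ times the average bias of the ordinary plug-in rule over the sample sizes $1,\dots,kn$, at a cost in variance that is exponential in $k$. The coefficients depend on neither the functional nor the distribution. This gives sample size enlargement for the $L_1$ norm of the mean of a random vector with arbitrarily dependent coordinates. It also shows that in every $d$-dimensional linear family of densities, the $L_1$ distance and the Bayes error can be estimated with mean squared error $O(d/(n\ln d))$, which is optimal over such families. Neither the $L_1$ structure nor the linearity of the family can be dropped.

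## I. Introduction

### A. Problem formulation

Let $X_1,\dots,X_n$ be i.i.d. with law $P$ and empirical distribution $P_n$. We wish to estimate a functional $F(P)$ with small root mean squared error, written $\mathsf{rmse}$. The leading example is the distance $\|p-q\|_1$ between two unknown densities, given $n$ samples from each. It determines the Bayes error $\frac12-\frac14\|p-q\|_1$ for two equally likely classes.

For an alphabet of size $S$, Jiao, Han and Weissman [1], building on Valiant and Valiant [2], proved that the minimax mean squared error is of order $S/(n\ln n)$ when $n\gtrsim S/\ln S$ and $\ln n\lesssim\ln S$. The maximum likelihood estimator (MLE) $F(P_n)$ achieves only $S/n$. The same replacement of $n$ by $n\ln n$ occurs for entropy [3], [4], and is called *effective sample size enlargement*.

Two questions arise. Is the enlargement a feature of sums over an alphabet, or does it hold for general observations? Can it be extracted from the plug-in rule itself, without a new polynomial approximation for each problem? We answer both for the following class.

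**Definition 1.** A *convex ridge functional* has the form
$$
F(P)=\int_T\psi_t\big(\mathbb E_Pf_t(X)\big)\,\mu(dt).\tag{1}
$$
Here $\mu$ is $\sigma$-finite, and $\psi_t$ is continuous and convex on a closed interval containing the range of $f_t$. Both $f$ and $\psi$ are jointly measurable. At the true $P$, we assume that each $f_t(X)$ is integrable and that $\mathbb E|\psi_t(f_t(X))|+|\psi_t(\mathbb Ef_t(X))|$ is $\mu$-integrable.

No relation among the statistics $f_t$ is required. Two-sample problems are included by treating a pair $(X_i,Y_i)$ as one observation. The class contains:

- convex additive functionals of discrete distributions, such as negative entropy;
- bounded $f$-divergences between two unknown discrete distributions, which are mixtures of terms $(p_i-\gamma q_i)_+$ and $(\gamma q_i-p_i)_+$;
- every norm of a mean vector, provided that the norm embeds isometrically in $L_1$.

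### B. Extrapolation-based method

The approximation-based method of [1], [3], [4] locates each probability, replaces the functional nearby by a polynomial, and estimates that polynomial without bias. It goes back to work on Gaussian noise [5], [6]. Related constructions treat Gaussian white noise [7], noise under moment conditions [8], and distances on trees [9]. Profile likelihood [10] and local moment matching [11] handle many symmetric functionals at once.

The closest general results are those of Hao and Orlitsky [12] and Hao and Li [13]. For broad classes of additive functionals of discrete distributions, they compete with the MLE at a logarithmically larger sample size, for every distribution. Their constructions work symbol by symbol. They cover nonconvex Lipschitz summands, which we do not.

A second line of work combines plug-in values at several sample sizes. This is the generalized jackknife [14], which is effective for smooth functionals [15]. Jiao and Han [16] showed that at fixed order, with bounded coefficients, it does not improve the order of the bias for entropy. We change the jackknife in two ways: its order grows, and the observations carry the random weights of Rubin's Bayesian bootstrap [17].

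Our main contributions are as follows.

1. **Complete monotonicity.** With these weights, the bias of every convex ridge functional is a positive mixture of geometric sequences in the sample size (Theorem 1).
2. **A general enlargement theorem.** One explicit formula competes with the bias of the MLE at sample size $kn$, for all functionals (1) and all distributions (Theorem 2).
3. **General observations.** The $L_1$ norm of a mean can be estimated from $n$ samples as accurately as the sample mean learns the vector from $kn$ samples. Here $k$ is logarithmic in the ratio of the learning error to the random fluctuation (Theorem 3).
4. **Linear families.** The rate of [1] holds in every linear family of densities, with dimension in place of alphabet size (Theorem 4). The best general bound we know for this problem is $d/n$, obtained by learning both densities [25].

The analyticity behind Theorem 1 has a precedent in fluctuation theory. Extending work of Rogers [18], Kwaśnicki [19] proved that the Wiener–Hopf factors of a Lévy process with completely monotone jumps are complete Bernstein functions of the time variable. See [20] for lattice walks. Lemma 1 below is a discrete-time relative of that result, for the series in Spitzer's identity [21], and we give it a direct matrix proof. Our coefficients come from the classical Jackson kernel. The trade of a logarithmic extrapolation range against a polynomial variance factor is familiar from unseen species problems [22], [23].

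Section II treats general functionals, Section III norms of means, and Section IV linear families. Section V shows why the hypotheses are needed. Appendix A lists the standard results we use, and Appendices B and C contain the proofs.

*Notation:* $a\lesssim b$ means $a\le Cb$ for a universal constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$. We write $a\wedge b=\min\{a,b\}$, $a_+=\max\{a,0\}$, and $\mathsf{sd}$ for standard deviation. We set $0/0=0$ and $0^0=1$. Sample sizes are fixed, not Poisson.

## II. Estimation of Convex Ridge Functionals

### A. Bias of the plug-in estimators

Let $\Gamma_1,\Gamma_2,\dots$ be standard exponential variables, independent of each other and of the data. At sample size $m$, put
$$
D_i=\frac{\Gamma_i}{\Gamma_1+\dots+\Gamma_m},\qquad P_m^*=\sum_{i=1}^mD_i\,\delta_{X_i}.
$$
The vector $D$ is uniform on the simplex and independent of $\Gamma_1+\dots+\Gamma_m$. Define the biases
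$$
\beta_m=\mathbb EF(P_m)-F(P),\qquad B_m=\mathbb EF(P_m^*)-F(P).
$$
A sequence $(g_m)_{m\ge1}$ is *completely monotone* if $g_m=\int_{[0,1]}u^{m-1}\rho(du)$ for a finite nonnegative measure $\rho$.

**Lemma 1.** If $\xi_1,\xi_2,\dots$ are i.i.d. integrable real random variables, independent of the weights, then $g_m=\mathbb E\big(\sum_{i\le m}D_i\xi_i\big)_+$ is completely monotone.

**Theorem 1.** For every convex ridge functional and every $P$, the sequence $(B_m)$ is completely monotone. Moreover,
$$
0\le\beta_m\le B_m\le\frac1m\sum_{j=1}^m\beta_j.\tag{2}
$$

### B. Construction of the estimator

By Theorem 1, a combination of plug-in values reduces the bias as soon as it does so for every geometric sequence. Its design is therefore a single problem on $[0,1]$, in which $F$ and $P$ do not appear.

**Estimator Construction 1.** Fix an integer $k\ge1$ with $n\ge2k$, and let $r=\lfloor n/(2k)\rfloor$. Let $U_{k-1}$ be the Chebyshev polynomial of the second kind. Define $c_1,\dots,c_{2k-1}$ by
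$$
\Phi(y)=\left(\frac{U_{k-1}(\sqrt y)}{k}\right)^4=\sum_{j=1}^{2k-1}c_jy^{j-1},
$$
and output
$$
\hat F_k=\sum_{j=1}^{2k-1}c_j\,F(P^*_{jr}).\tag{3}
$$

The estimator evaluates $F$ only $2k-1$ times, and one draw of the weights suffices.

**Theorem 2.** For every convex ridge functional and every $P$,
$$
0\le\mathbb E\hat F_k-F(P)\le\frac{48}{(kn)^2}\sum_{m=1}^{kn}mB_m\le\frac{48}{kn}\sum_{m=1}^{kn}\beta_m,\tag{4}
$$
and
$$
\mathsf{sd}(\hat F_k)\le\frac{34^k}{k^4}\max_{n/(4k)\le m\le n}\mathsf{sd}\big(F(P_m^*)\big).\tag{5}
$$

Taking $k=\lceil\delta\ln n\rceil$ with small $\delta$ enlarges the sample size logarithmically in (4), and costs a small power of $n$ in (5). As an illustration, the same coefficients recover the $S/(n\ln n)$ term of [3], [4].

**Corollary 1.** For Shannon entropy on $S$ symbols, $\mathsf{rmse}(\hat F_k)\lesssim S/(kn)+34^k(\ln n)/\sqrt n$.

## III. $L_1$ Norm Estimation with General Observations

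### A. The norm of a mean

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. random elements of a separable space $L_1(\mu)$, with $\mathbb E\|\xi\|_1^2<\infty$ and mean $\theta$. The target $\|\theta\|_1$ is a convex ridge functional of the law of $\xi$. The error in learning $\theta$ by the sample mean is
$$
e_m=\mathbb E\Big\|\frac1m\sum_{i=1}^m\xi_i-\theta\Big\|_1.
$$
Fluctuations are governed by
$$
\sigma^2=\sup_{|h|\le1}\mathsf{Var}\Big(\int h\xi\,d\mu\Big),\qquad b^2=\mathbb E\max_{i\le n}\|\xi_i-\theta\|_1^2,
$$
through the quantity
$$
v_n=\frac{\sigma}{\sqrt n}+\sqrt{\frac{b\,e_n}{n}}+\frac bn.
$$

**Lemma 2.** For $m\le l$, we have $e_m\lesssim\sqrt{l/m}\,e_l$. For $m\le n$,
$$
\mathsf{Var}\Big(\Big\|\sum_{i=1}^mD_i\xi_i\Big\|_1\Big)\lesssim\frac{\sigma^2}{m}+\frac{b\,e_m}{m}+\frac{b^2}{m^2}.\tag{6}
$$

**Theorem 3.** For every such law and every $k\le n/2$, the estimator (3) of $\|\theta\|_1$ satisfies
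$$
\mathsf{rmse}(\hat F_k)\lesssim e_{kn}+34^kv_n.
$$
In particular, $\mathsf{rmse}(\hat F_k)\lesssim e_{kn}$ whenever also $k\le\frac14\ln(e_n/v_n)$.

The coordinates of $\xi$ may have any dependence and any tails compatible with $\mathbb E\|\xi\|_1^2<\infty$. For a given $k$, the estimator uses no information about their variances.

### B. Discrete distributions and smooth densities

**Corollary 2.** Let $P,Q$ be unknown distributions on a countable alphabet, and let $a_i=p_i\wedge q_i$. The estimator (3) of $\|P-Q\|_1$ satisfies
$$
\mathsf{rmse}(\hat F_k)\lesssim\sum_i\Big(a_i\wedge\sqrt{\frac{a_i}{kn}}\Big)+\frac{34^k}{\sqrt n}.\tag{7}
$$

This one bound contains the upper bounds of [1] for both known and unknown $Q$, since a known $Q$ can be sampled.

**Remark 1.** No estimator satisfies (7) with $e^{o(k)}$ in place of $34^k$. Otherwise take $n=S$, and let $k/\ln S\to\infty$ slowly enough that this factor is at most $S^{1/4}$. The error would be $o(1/\sqrt{\ln S})$, contradicting [1, Thm. 3]. So the exponential cost in $k$ is necessary.

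**Corollary 3.** Let $K$ be a kernel with $\sup_y\int|K(x,y)|\,\mu(dx)\le\kappa$. Let $\hat p_m=\frac1m\sum_{i\le m}K(\cdot,X_i)$, define $\hat q_m$ likewise, and put
$$
\mathcal R_m=\mathbb E\|\hat p_m-p\|_1+\mathbb E\|\hat q_m-q\|_1.
$$
Then (3), applied to $\xi_i=K(\cdot,X_i)-K(\cdot,Y_i)$, estimates $\|p-q\|_1$ with
$$
\mathsf{rmse}\lesssim\mathcal R_{kn}+34^k\kappa/\sqrt n.
$$

Suppose a class of densities can be learned in $L_1$ at rate $m^{-\alpha}$, $\alpha<1/2$, by kernels with bounded $\kappa$. Then distances within the class can be estimated at rate $(n\ln n)^{-\alpha}$. The densities need not be bounded away from zero.

## IV. $L_1$ Distance Estimation in Linear Families

Let $\mu$ be any $\sigma$-finite measure. Let $V\subset L_1(\mu)$ be a known subspace of dimension $d\ge2$, with basis $\phi=(\phi_1,\dots,\phi_d)^\top$. The unknown probability densities $p,q$ belong to $V$.

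Examples include mixtures of $d$ known components, output laws of a known channel with $d$ inputs, and polynomial or spline densities. The setting of [1] is the case in which the $\phi_j$ have disjoint supports.

### A. Construction of the optimal estimator

To apply Theorem 3, we need an unbiased estimate of $p-q$ with $e_m\lesssim\sqrt{d/m}$ and with $\sigma^2$ polynomially smaller than $d$. We use a variant of Lewis's change of density [24], in which the weight must dominate a prescribed function.

**Lemma 3.** For every $w_0\ge0$ with $\int w_0\,d\mu\le1$, there is a weight $w\ge w_0$ with $\int w\,d\mu\le2$ and the following properties. It vanishes only where $\phi=0$, the matrix $G=\int\phi\phi^\top w^{-1}d\mu$ is finite and invertible, and the kernel
$$
K(x,y)=\phi(x)^\top G^{-1}\phi(y)/w(y)
$$
satisfies:

(a) $\int K(x,y)f(y)\,\mu(dy)=f(x)$ for all $f\in V$.

(b) $\int K(x,y)^2w(x)^{-1}\mu(dx)\le d$ and $\|K(\cdot,y)\|_1\le\sqrt{2d}$ for all $y$.

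(c) If $|h|\le1$ and $g_h(y)=\int h(x)K(x,y)\,\mu(dx)$, then $\int g_h^2w\,d\mu\le2$ and $|g_h|\le\sqrt{2d}$.

Property (c) controls $\sigma^2$ if $w$ roughly dominates $p$ and $q$. A pilot estimate arranges this, even when the sample is too small to learn either density.

**Estimator Construction 2.** If $n\le4d/\ln d$, output $0$. Otherwise let $n'=\lfloor n/2\rfloor$ and proceed as follows.

1. Apply Lemma 3 with $w_0=0$ to get $w_1$ and $K_1$. From the first $n'$ pairs, form $\hat p=\frac1{n'}\sum_iK_1(\cdot,X_i)$ and $\hat q=\frac1{n'}\sum_iK_1(\cdot,Y_i)$.
2. Apply Lemma 3 again, with
$$
w_0=\frac14\Big(w_1+\frac{|\hat p|}{\|\hat p\|_1}+\frac{|\hat q|}{\|\hat q\|_1}\Big),
$$
to get $w$ and $K$.
3. Apply Construction 1, with $k=\lceil(\ln d)/30\rceil$, to the vectors $\xi_i=K(\cdot,X_i)-K(\cdot,Y_i)$ from the next $n'$ pairs. Call the result $\hat L$.

**Theorem 4.** For every $V$ of dimension $d\ge2$, every $n\ge1$, and all densities $p,q\in V$,
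$$
\mathbb E\big(\hat L-\|p-q\|_1\big)^2\lesssim\frac{d}{n\ln d}.
$$

### B. Minimax lower bound

For $V=\mathbb R^d$, [1, Thm. 3] gives a minimax lower bound of order $d/(n\ln n)$ when $n\ge cd/\ln d$ and $\ln n\le C\ln d$. It is stated there under Poisson sampling, and the Poissonization argument in [1] transfers it to fixed sample size. Combined with Theorem 4, it gives the following.

**Theorem 5.** If $n\ge cd/\ln d$ and $\ln n\le C\ln d$, then, with constants depending only on $c$ and $C$,
$$
\sup_{\dim V=d}\ \inf_{\hat L}\ \sup_{p,q\in V}\ \mathbb E\big(\hat L-\|p-q\|_1\big)^2\asymp\frac{d}{n\ln d}.
$$

Thus, in this range, the finite alphabet is the hardest linear family of its dimension, up to constants. Particular families may be easier.

## V. Comparison with Other Approaches

### A. Equal weights

The random weights are essential in Theorem 1. If $\xi$ is uniform on $\{-1,1\}$ and $F=|\mathbb E\xi|$, then
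$$
(\beta_1,\beta_2,\beta_3,\beta_4)=(1,\tfrac12,\tfrac12,\tfrac38).
$$
This sequence is not even convex.

### B. Other norms

A norm within a factor of two of the $\ell_1$ norm may admit no enlargement.

**Lemma 4.** For all large even $S$ and all $n\le S/20$, there is a norm $\|\cdot\|_*$ on $\mathbb R^S$ such that $\frac12\|y\|_1\le\|y\|_*\le\|y\|_1$ and the following holds. With $U$ the uniform distribution, every estimator of $\|P-U\|_*$ has worst case mean squared error at least $1/40$.

### C. Nonlinear families

In Theorem 4, linear dimension cannot be replaced by the number of parameters.

**Lemma 5.** Let $\varphi$ be the standard normal density on $\mathbb R^d$. Consider the densities $p(x)=(a_0+\langle a,x\rangle)^2\varphi(x)$ with $a_0^2+|a|^2=1$. If $n\le d/8$, every estimator of $\|p-\varphi\|_1$ has worst case mean squared error at least $1/20$.

## Appendix A. Auxiliary Lemmas

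**Lemma 6** (Hausdorff [26, Sec. VII.3]). A real sequence is completely monotone if and only if $\sum_{j=0}^l(-1)^j\binom lj g_{m+j}\ge0$ for all $m\ge1$ and $l\ge0$.

Complete monotonicity is therefore preserved by pointwise limits and by convergent nonnegative mixtures.

**Lemma 7** (Nevanlinna [27, Ch. II]). Let $H$ be holomorphic on the upper half-plane $\mathbb C^+$, with $\operatorname{Im}H\ge0$. Suppose it extends holomorphically across $(-\infty,1)$ and is real there. Then
$$
H(s)=\alpha_0+\alpha_1s+\int_{[1,\infty)}\Big(\frac1{x-s}-\frac{x}{1+x^2}\Big)\nu(dx),
$$
where $\alpha_1\ge0$, $\nu\ge0$ and $\int(1+x^2)^{-1}d\nu<\infty$.

**Lemma 8** (Standard inequalities; see [28]).

(a) *Efron–Stein.* Let $Z$ be a square integrable function of independent variables. Then $\mathsf{Var}(Z)\le\sum_i\mathbb E(Z-Z^{(i)})_+^2$, where $Z^{(i)}$ is obtained by resampling the $i$th variable. Also $\mathsf{Var}(Z)\le\sum_i\mathbb E(Z-Z_{-i})^2$ for any $Z_{-i}$ not depending on the $i$th variable.

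(b) *Symmetrization and contraction.* Let $\varepsilon_i$ be independent random signs. For independent processes $Z_i(h)$,
$$
\mathbb E\sup_h\sum_i\big(Z_i(h)-\mathbb EZ_i(h)\big)\le2\,\mathbb E\sup_h\sum_i\varepsilon_iZ_i(h).
$$
For a bounded set $\mathcal Y\subset\mathbb R^m$ and $L$-Lipschitz functions $\tau_i$,
$$
\mathbb E\sup_{y\in\mathcal Y}\sum_i\varepsilon_i\tau_i(y_i)\le L\,\mathbb E\sup_{y\in\mathcal Y}\sum_i\varepsilon_iy_i.
$$

(c) *Marcinkiewicz–Zygmund.* For independent centered real variables, $\mathbb E|\sum_iy_i|\asymp\mathbb E(\sum_iy_i^2)^{1/2}$.

**Lemma 9** (Two fuzzy hypotheses [29, Thm. 2.15]). Suppose that $F\le a$ with probability at least $1-\delta$ under one prior, and that $F\ge a+2\Delta$ surely under another. If the two marginal laws of the data have total variation distance at most $\gamma$, then every estimator has worst case mean squared error at least $\Delta^2(1-\gamma-\delta)/2$.

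## Appendix B. Proofs of Main Theorems

### A. Proof of Theorem 1

Fix $t$, and write $\psi=\psi_t$, $\xi_i=f_t(X_i)$, $\theta=\mathbb E\xi_1$ and $\xi^*=\sum_{i\le m}D_i\xi_i$. If $\theta$ is an endpoint of the domain of $\psi$, then $\xi_1$ is constant and this $t$ contributes no bias.

Otherwise, let $\psi''$ be the second derivative measure of $\psi$. Taylor's formula at $\theta$, with the right derivative, and $\mathbb E\xi^*=\theta$ give
$$
\mathbb E\psi(\xi^*)-\psi(\theta)=\int_{a>\theta}\mathbb E(\xi^*-a)_+\,\psi''(da)+\int_{a\le\theta}\mathbb E(a-\xi^*)_+\,\psi''(da).
$$
Since $\sum_iD_i=1$, Lemma 1 applies to $\xi_i-a$ and to $a-\xi_i$. Each integrand is thus completely monotone in $m$. By convexity, the left side is at most $\mathbb E\psi(\xi_1)-\psi(\theta)$, which is $\mu$-integrable in $t$. Integrating over $a$ and $t$ and using Lemma 6 shows that $(B_m)$ is completely monotone.

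The functional $F$ is convex. Jensen's inequality over the data gives $\beta_m\ge0$, and over the weights it gives $\beta_m\le B_m$.

For the last inequality, order the weights as $D_{(1)}\ge\dots\ge D_{(m)}$, put $D_{(m+1)}=0$, and set $\lambda_j=j(D_{(j)}-D_{(j+1)})$. These numbers are nonnegative and sum to one. The classical formula $\mathbb ED_{(j)}=\frac1m\sum_{i=j}^m\frac1i$ gives $\mathbb E\lambda_j=1/m$. Moreover,
$$
P_m^*=\sum_{j=1}^m\lambda_jP^{[j]},
$$
where $P^{[j]}$ is the empirical distribution of the $j$ observations with the largest weights. Given $D$, it has the law of $P_j$. Convexity now yields (2). ∎

### B. Proof of Theorem 2

The identity $U_{k-1}(\cos\vartheta)=\sin(k\vartheta)/\sin\vartheta$ gives
$$
\Phi(1)=1,\qquad0\le\Phi(y)\le1\wedge\frac1{k^4(1-y)^2}\quad(0\le y\le1).\tag{8}
$$
Thus $\sum_jc_j=1$. With $\rho$ the measure representing $(B_m)$,
$$
\mathbb E\hat F_k-F(P)=\sum_jc_jB_{jr}=\int u^{r-1}\Phi(u^r)\,\rho(du)\ge0.
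$$

Put $N=k^2r$, so that $kn/4\le N\le kn/2$. The arithmetic–geometric mean inequality gives
$$
1-u^r=(1-u)\sum_{i=0}^{r-1}u^i\ge r(1-u)u^{(r-1)/2}.
$$
Together with (8), this implies
$$
u^{r-1}\Phi(u^r)\le1\wedge\frac1{N^2(1-u)^2}.
$$
Next, $1-u^N\ge1-e^{-N(1-u)}\ge(1-e^{-1})\big(1\wedge N(1-u)\big)$, and $(1-e^{-1})^{-2}<3$. Hence
$$
1\wedge\frac1{N^2(1-u)^2}\le\frac3{N^2}\Big(\sum_{i=0}^{N-1}u^i\Big)^2\le\frac3{N^2}\sum_{m=1}^{2N-1}mu^{m-1}.
$$
Integrating against $\rho$ proves the first upper bound in (4). The second follows from $mB_m\le\sum_{j\le kn}\beta_j$ for $m\le kn$, which is a consequence of (2).

All roots of $\Phi$ lie in $[0,1)$, so its coefficients alternate in sign. The Chebyshev recurrence gives $|U_{k-1}(i)|\le(1+\sqrt2)^{k-1}$. Therefore
$$
\sum_j|c_j|=|\Phi(-1)|\le\frac{(1+\sqrt2)^{4k}}{k^4}\le\frac{34^k}{k^4}.
$$
Since $n/(4k)\le jr\le n$, the triangle inequality for standard deviations proves (5). ∎

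### C. Proof of Theorem 3

The triangle inequality gives $\beta_m\le e_m$. By (4) and Lemma 2, the bias is at most a constant times
$$
\frac1{kn}\sum_{m\le kn}\sqrt{\frac{kn}{m}}\,e_{kn}\le2e_{kn}.
$$
For $n/(4k)\le m\le n$, Lemma 2 gives $e_m\lesssim\sqrt k\,e_n$, and hence $\mathsf{sd}(F(P_m^*))\lesssim kv_n$. By (5),
$$
\mathsf{sd}(\hat F_k)\lesssim34^kv_n.\tag{9}
$$
This proves the first claim. If $k\le\frac14\ln(e_n/v_n)$, then $34^kv_n\le(34/e^4)^ke_n\lesssim e_n/\sqrt k\lesssim e_{kn}$. ∎

### D. Proof of Theorem 4

If $n\le4d/\ln d$, the claim follows from $\|p-q\|_1\le2$. Otherwise $n'\ge2k$, $n'\asymp n$ and $n^{-1/2}\lesssim d^{-1/3}$.

Condition on the pilot sample. By Lemma 3(a), $\mathbb E\xi=p-q$. By Lemma 3(b) and the Cauchy–Schwarz inequality,
$$
e_m\le\int\sqrt{\frac{\mathsf{Var}\,\xi(x)}m}\,\mu(dx)\le\Big(\int w\,d\mu\Big)^{1/2}\Big(\int\frac{\mathsf{Var}\,\xi(x)}{m\,w(x)}\,\mu(dx)\Big)^{1/2}\le2\sqrt{\frac dm}.
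$$
Lemma 3(b) also gives $b\lesssim\sqrt d$.

It remains to control $\sigma^2$, which satisfies
$$
\sigma^2\le\sup_{|h|\le1}\int g_h^2(p+q)\,d\mu.
$$
Put $\Delta_p=\int(\hat p-p)^2w_1^{-1}d\mu$. Lemma 3(a) and (b), applied to $K_1$, give
$$
\mathbb E\Delta_p\le d/n',\qquad\mathbb E\|\hat p\|_1\le1+\sqrt{2d/n'}.
$$
For any $\lambda>0$, the definition of $w_0$ gives the pointwise bound
$$
p\le|\hat p|+\lambda w_1+\frac{(\hat p-p)^2}{\lambda w_1}\le4(\|\hat p\|_1+\lambda)\,w+\frac{(\hat p-p)^2}{\lambda w_1}.
$$
Multiply by $g_h^2$ and integrate. The two bounds in Lemma 3(c) show that, uniformly in $h$,
$$
\int g_h^2p\,d\mu\le8(\|\hat p\|_1+\lambda)+\frac{2d\,\Delta_p}{\lambda}.
$$
The same holds for $q$. Taking $\lambda=d/\sqrt n$ and averaging over the pilot sample gives $\mathbb E\sigma^2\lesssim1+d/\sqrt n$. Consequently,
$$
\mathbb Ev_{n'}^2\lesssim\frac1n+\frac d{n^{3/2}}+\frac d{n^2}\lesssim\frac dn\,d^{-1/3}.
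$$

Our choice of $k$ satisfies $k\gtrsim\ln d$ and $34^{2k}\lesssim d^{1/4}$. Apply Theorem 3 conditionally, square, and average:
$$
\mathbb E\big(\hat L-\|p-q\|_1\big)^2\lesssim\frac d{kn}+\frac dn\,d^{-1/12}\lesssim\frac d{n\ln d}.\qquad∎
$$

### E. Proofs of the corollaries

*Corollary 1.* Apply Theorem 2 to $F=-H$, where $H$ is the entropy. Since $\mathbb E\sum_iD_i^2=2/(m+1)$,
$$
B_m=\mathbb E\,\mathrm{KL}(P_m^*\|P)\le\mathbb E\chi^2(P_m^*\|P)\le\frac{2S}{m+1}.
$$
The first upper bound in (4) gives bias at most $96S/(kn)$.

For $m\ge2$, delete observation $i$ and renormalize the weights. The entropy of $P_m^*$ minus that of the resulting measure lies between $-D_i\ln m$ and the binary entropy of $D_i$. The latter is at most $D_i\ln(e/D_i)\le D_i\ln m+1/m$. Lemma 8(a) gives $\mathsf{Var}\,H(P_m^*)\lesssim(\ln m)^2/m$. For $m=1$ the entropy is zero. Now use (5).

*Corollary 2.* Take $\xi=\delta_X-\delta_Y$. Then $v_n\lesssim n^{-1/2}$, so (9) bounds the standard deviation.

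Consider a symbol with $p_i\ge q_i$; the other case is symmetric. Its contribution to $\beta_m$ is $2\mathbb E(\hat q_i-\hat p_i)_+$, where hats denote empirical frequencies. This is at most $2q_i$. By stochastic monotonicity of the binomial law, it is also at most $\mathbb E|\hat q_i-\hat q_i'|\le\sqrt{2q_i/m}$, where $\hat q_i'$ is an independent copy of $\hat q_i$. Substituting in (4) proves (7).

*Corollary 3.* Jensen's inequality gives $\|\mathbb E\xi-(p-q)\|_1\le\mathcal R_{kn}$, and hence $e_{kn}\le2\mathcal R_{kn}$. Also $\sigma,b,e_n\lesssim\kappa$. Apply Theorem 3. ∎

## Appendix C. Proofs of Main Lemmas

### A. Proof of Lemma 1

Replacing $\xi$ by a coupled variable $\xi'$ changes each $g_m$ by at most $\mathbb E|\xi-\xi'|$. By Lemma 6, we may assume that $\xi$ takes distinct nonzero values $a_1,\dots,a_L$, with probabilities $p_1,\dots,p_L>0$.

Put $S_m=\sum_{i\le m}\Gamma_i\xi_i$. The independence of $D$ and $\sum_{i\le m}\Gamma_i$ gives
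$$
g_m=\frac{\mathbb E(S_m)_+}{m}=\frac12\Big(\frac{\mathbb E|S_m|}{m}+\mathbb E\xi\Big).\tag{10}
$$

*Step 1: the generating function is a sum of eigenvalues.* Define
$$
A=\operatorname{diag}(a_1,\dots,a_L),\qquad v=(\sqrt{p_1},\dots,\sqrt{p_L})^\top,\qquad M(t)=A(I+tvv^\top).
$$
The rank-one determinant formula gives
$$
\det(zI-M(t))=\prod_l(z-a_l)\cdot\Big(1-t\sum_l\frac{p_la_l}{z-a_l}\Big).\tag{11}
$$
For real $t>-1$, the matrix $I+tvv^\top$ is positive definite. So $M(t)$ is similar to an invertible symmetric matrix, and its eigenvalues $z_l(t)$ are real and nonzero. Let $Z(t)$ be the sum of the positive ones.

The characteristic function of $\Gamma_1\xi_1$ is $\chi(\omega)=\sum_lp_l/(1-i\omega a_l)$. Let $0<s<1$ and $t=s/(1-s)$. Taking $z=1/(i\omega)$ in (11) yields
$$
\frac{1-s\chi(\omega)}{1-s}=\prod_l\frac{1-i\omega z_l(t)}{1-i\omega a_l}.
$$
For real $x$, we have the two identities
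$$
|x|=\frac1\pi\int_{\mathbb R}\frac{1-\cos\omega x}{\omega^2}\,d\omega=\frac1\pi\int_{\mathbb R}\frac{\ln|1-i\omega x|}{\omega^2}\,d\omega.
$$
The first identity with Tonelli's theorem, followed by the second identity, gives
$$
\begin{aligned}
\sum_{m\ge1}\frac{s^m}m\,\mathbb E|S_m|
&=\frac1\pi\int_{\mathbb R}\sum_{m\ge1}\frac{s^m}m\big(1-\operatorname{Re}\chi(\omega)^m\big)\frac{d\omega}{\omega^2}\\
&=\frac1\pi\int_{\mathbb R}\ln\Big|\frac{1-s\chi(\omega)}{1-s}\Big|\frac{d\omega}{\omega^2}\\
&=\sum_l|z_l(t)|-\sum_l|a_l|.
\end{aligned}
$$
Taking traces gives $\sum_lz_l(t)-\sum_la_l=t\,\mathbb E\xi=\sum_{m\ge1}s^m\,\mathbb E\xi$. Averaging the two formulas and using (10), we obtain
$$
\sum_{m\ge1}g_ms^m=Z\Big(\frac s{1-s}\Big)-Z(0).\tag{12}
$$

*Step 2: $Z$ extends to $\mathbb C^+$ with nonnegative imaginary part.* For $t\in(-1,\infty)$, no eigenvalue lies on the imaginary axis. Hence $Z$ extends holomorphically to a union $\Omega$ of discs centered on this interval, as the sum of the eigenvalues with positive real part.

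For $t\in\mathbb C^+$, the matrix $M(t)$ has no real eigenvalue. Indeed, a real root of (11) outside $\{a_1,\dots,a_L\}$ would force $1/t$ to be real. At $z=a_l$, the determinant equals $-tp_la_l\prod_{j\ne l}(a_l-a_j)\ne0$.

It follows that the sum $\tilde Z(t)$ of the eigenvalues lying in $\mathbb C^+$, counted with multiplicity, is holomorphic on $\mathbb C^+$. By definition, $\operatorname{Im}\tilde Z\ge0$.

Near $t=0$, the eigenvalues are simple, and (11) gives
$$
z_l(t)=a_l+tp_la_l+O(t^2).
$$
On a small upper half-disc, $\operatorname{Im}z_l(t)$ does not vanish. Taking $t$ purely imaginary shows that its sign is that of $a_l$. Thus $\tilde Z=Z$ on this half-disc. Since $\Omega\cap\mathbb C^+$ is connected, the two functions agree on it, and $\tilde Z$ is the required extension.

*Step 3: the moment representation.* The map $s\mapsto s/(1-s)$ preserves $\mathbb C^+$ and sends $(-\infty,1)$ onto $(-1,\infty)$. So the right side of (12) satisfies the hypotheses of Lemma 7. Comparing Taylor coefficients at zero gives
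$$
g_m=\alpha_1\mathbf 1\{m=1\}+\int_{[1,\infty)}x^{-m-1}\nu(dx).
$$
This equals $\int u^{m-1}\rho(du)$, where $\rho$ is $\alpha_1\delta_0$ plus the image of $x^{-2}\nu(dx)$ under $x\mapsto1/x$. ∎

### B. Proof of Lemma 2

Put $\eta_i=\xi_i-\theta$, and define
$$
R_m=\int\Big(\sum_{i\le m}\eta_i(x)^2\Big)^{1/2}\mu(dx).
$$
Lemma 8(c), applied at each $x$, gives $\mathbb ER_m\asymp me_m$. An average of $l$ terms is the average of its subaverages of size $m$. Concavity of the square root therefore makes $\mathbb ER_m/\sqrt m$ nondecreasing in $m$. This proves the first claim.

Now fix $m\le n$, write $R=R_m$, and let $\Lambda=\max_{i\le m}\|\eta_i\|_1$, so that $\mathbb E\Lambda^2\le b^2$. Let $R_{-i}$ be $R$ with the $i$th term omitted. Then $0\le R-R_{-i}\le\Lambda$. Also $\sum_i(R-R_{-i})\le R$, because $\sqrt y-\sqrt{y-z}\le z/\sqrt y$ for $0\le z\le y$. Lemma 8(a) gives
$$
\mathsf{Var}(R)\le\mathbb E[\Lambda R]\le b(\mathbb ER^2)^{1/2}.
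$$
Hence $(\mathbb ER^2)^{1/2}\le\mathbb ER+b$, and
$$
\mathbb E[\Lambda R]\lesssim b(me_m+b).\tag{13}
$$

For a fixed $y\in L_1(\mu)$, define
$$
W'=\frac1m\sum_{i\le m}\Gamma_i\eta_i,\qquad Z_y=\|y+W'\|_1.
$$
Write $\langle h,\eta\rangle=\int h\eta\,d\mu$, and take $h=\operatorname{sign}(y+W')$. If $(\Gamma_i,\eta_i)$ is replaced by an independent copy $(\Gamma_i',\eta_i')$, then $Z_y$ decreases by at most $\langle h,\Gamma_i\eta_i-\Gamma_i'\eta_i'\rangle/m$. The copy is centered and independent of $h$, and $\mathbb E\Gamma_i^2=2$. Lemma 8(a), followed by symmetrization, gives
$$
\begin{aligned}
m^2\,\mathsf{Var}(Z_y)
&\le2m\sigma^2+\mathbb E\sup_{|h|\le1}\sum_i\Gamma_i^2\langle h,\eta_i\rangle^2\\
&\le4m\sigma^2+2\,\mathbb E\sup_{|h|\le1}\sum_i\varepsilon_i\Gamma_i^2\langle h,\eta_i\rangle^2.
\end{aligned}
$$
Condition on the $\Gamma_i$ and $\eta_i$. The map $z\mapsto z^2/\Gamma_i^2$ is $2\Lambda$-Lipschitz on $|z|\le\Gamma_i^2\Lambda$. By contraction, the last expectation is at most
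$$
2\,\mathbb E\Big[\Lambda\Big\|\sum_i\varepsilon_i\Gamma_i^2\eta_i\Big\|_1\Big]\le2\sqrt{24}\,\mathbb E[\Lambda R].
$$
The final step applies the Cauchy–Schwarz inequality over $(\varepsilon,\Gamma)$ at each $x$, with $\mathbb E\Gamma_i^4=24$. Let $\tau^2$ denote the right side of (6). By (13), $\mathsf{Var}(Z_y)\lesssim\tau^2$ for every $y$.

It remains to normalize the weights. Let $W=\sum_iD_i\eta_i$ and $\bar\Gamma=\frac1m\sum_{i\le m}\Gamma_i$. Then $W'=\bar\Gamma W$, where $\bar\Gamma$ is independent of $W$ and has mean $1$ and variance $1/m$. Therefore
$$
\mathbb E\big(\|\theta+W\|_1-Z_\theta\big)^2\le\frac{\mathbb E\|W\|_1^2}m\le\frac{\mathbb EZ_0^2}m\lesssim\frac{e_m^2+\tau^2}m\lesssim\tau^2.
$$
Here we used $\mathbb EZ_0\lesssim\mathbb ER/m\lesssim e_m$, which follows from Lemma 8(c) and Jensen's inequality, together with $e_m\le b$. Since $\sum_iD_i\xi_i=\theta+W$, this proves (6). ∎

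### C. Proof of Lemma 3

Over symmetric positive definite matrices $C$, maximize
$$
\ln\det C-d\int\sqrt{w_0^2+|C\phi|^2}\,d\mu.
$$
This function is strictly concave. Linear independence of the $\phi_j$ bounds $\int|C\phi|\,d\mu$ below by a positive multiple of $\|C\|$. The function therefore tends to $-\infty$ both at infinity and at the boundary of the cone. It has a unique maximizer, which depends continuously on $w_0\in L_1(\mu)$. In particular, Construction 2 is measurable.

At the maximizer, put $A=C^2$ and $w=(w_0^2+\phi^\top A\phi)^{1/2}$. Since $w$ dominates a positive multiple of $|\phi|$, the matrix $G$ is finite and we may differentiate under the integral. Stationarity with respect to $A$ gives
$$
A^{-1}=d\,G.
$$
Multiplying by $A$ and taking traces yields $\int\phi^\top A\phi\,w^{-1}d\mu=1$. Hence
$$
\int w\,d\mu=\int\frac{w_0^2}w\,d\mu+1\le2.
$$

Property (a) follows from the definition of $G$. For (b),
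$$
\int\frac{K(x,y)^2}{w(x)}\,\mu(dx)=\frac{\phi(y)^\top G^{-1}\phi(y)}{w(y)^2}=\frac{d\,\phi(y)^\top A\phi(y)}{w(y)^2}\le d,
$$
and the bound on $\|K(\cdot,y)\|_1$ follows by Cauchy–Schwarz.

For (c), put $a=\int h\phi\,d\mu$, so that $g_h=a^\top G^{-1}\phi/w$. Then
$$
\int g_h^2w\,d\mu=a^\top G^{-1}a=\int hg_hw\,d\mu\le\Big(2\int g_h^2w\,d\mu\Big)^{1/2}.
$$
The pointwise bound on $g_h$ follows from (b). ∎

### D. Proof of Lemma 4

Write $S=2s$ and label the symbols $(i,\pm)$, $1\le i\le s$. For $v\in\{-1,1\}^s$, let $P_v(i,\pm)=(1\pm v_i)/(2s)$. Draw a list $\mathcal C$ of $100\cdot2^n$ independent uniform sign vectors.

The likelihood ratio of $P_v^{\otimes n}$ with respect to $U^{\otimes n}$ has second moment $2^n$. Compare the mixture of $P_v^{\otimes n}$ over $\mathcal C$ with the mixture over all $v$. By Cauchy–Schwarz, their expected total variation distance is at most $\frac12\sqrt{2^n/|\mathcal C|}=1/20$. Fix a list for which the distance is at most $1/20$, and define
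$$
\|y\|_*=\max\Big\{\tfrac12\|y\|_1,\ \max_{c\in\mathcal C}\Big|\sum_ic_i\big(y(i,+)-y(i,-)\big)\Big|\Big\}.
$$
This norm satisfies the stated comparison with $\|\cdot\|_1$.

For $v\in\mathcal C$, we have $\|P_v-U\|_*=1$. For uniform $v$, Hoeffding's inequality gives $\|P_v-U\|_*=1/2$, except with probability at most $2|\mathcal C|e^{-s/8}$. This probability tends to zero because $n\le s/10$. Apply Lemma 9 with $\Delta=1/4$. ∎

### E. Proof of Lemma 5

Compare $p=\varphi$ with $p_a(x)=\langle a,x\rangle^2\varphi(x)$, where $a$ is uniform on the unit sphere. For a standard normal variable $g$,
$$
\|p_a-\varphi\|_1=\mathbb E|g^2-1|=4(2\pi e)^{-1/2}>0.96.
$$
Let $a'$ be an independent copy of $a$. The even moments of $\langle a,a'\rangle$ are at most those of $g/\sqrt d$. Hence the $\chi^2$-divergence of the mixture from $\varphi^{\otimes n}$ satisfies
$$
1+\chi^2=\mathbb E\big(1+2\langle a,a'\rangle^2\big)^n\le\mathbb Ee^{2ng^2/d}=(1-4n/d)^{-1/2}\le\sqrt2.
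$$
The total variation distance is thus less than $1/3$. Apply Lemma 9 with $\Delta=0.48$ and $\delta=0$. ∎
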